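\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\dbar}{\bar\delta}
\newcommand{\Lbar}{\bar L}
\newcommand{\abar}{\bar a}
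\newcommand{\vbar}{\bar v}
\newcommand{\zbar}{\bar z}
\newcommand{\hchi}{\widehat\chi}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The equivariant Toda lattice and the classification of polynomial reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

The phase space of the Toda lattice \cite{UT} consists of pairs of
difference operators $(L,\Lbar)$. Its coordinates $(q,a_k,\abar_k\mid k>0)$
are functions of a variable $x$, and it carries commuting flows
$\p=\p/\p x$, $\delta_n$ and $\dbar_n$. Working formally in the lattice
spacing, Getzler \cite{G1} introduced the equivariant Toda lattice by means
of the constraint $\delta_1-\dbar_1=\nu\p$, which may be written
\begin{align} \label{KL}
[K,L] &= \nu\p L , & [K,\Lbar] &= \nu\p\Lbar ,
\end{align}
with $K=\Lambda+v+q\Lambda^{-1}$ and $v=a_1$. His main theorem gives
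generators for the ideal of this constraint, and shows that the quotient is
generated by $q$, $v$ and $\vbar=\abar_1$, subject to one relation, together
with constants of motion $z_k$ and $\zbar_k$. Thus, two independent fields
remain.

The relations which hold in this quotient, such as
$$
a_2 = q + \nu\,\frac{\p}{e^{\p/2}-e^{-\p/2}}\,v + z_1 ,
$$
are differential equations of infinite order. They are nevertheless
\textbf{polynomial}: each involves finitely many of the coordinates, and has
bounded degree in these and their derivatives.

In this paper, we prove that this property alone forces equations of the
form \eqref{KL}. Our main result, Theorem~\ref{Main}, says that \emph{a
reduction of the Toda lattice with $N\ge2$ fields satisfies a nonzero
polynomial relation if and only if \eqref{KL} holds for a constant $\nu$ and
an operator}
$$
K = \bigl(\Lambda^\alpha+\sigma_1\Lambda^{\alpha-1}+\dots
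+\sigma_m\Lambda^{\alpha-m}\bigr)
\bigl(1+\tau_1\Lambda^{-1}+\dots+\tau_n\Lambda^{-n}\bigr)^{-1} .
$$
Here, either $\nu=0$, and $\alpha$ and $m-n-\alpha$ are nonzero constants,
or $\nu\ne0$, and they are nonnegative integers. No homogeneity, Hamiltonian
structure or constraint among the flows is assumed. For every $N\ge1$, we
also list the reductions with $N$ fields in which $a_1,\dots,a_{N+1}$ are
polynomially dependent: they are those with $m+n=N$, and they depend on two
sequences of constants generalizing $z_k$ and $\zbar_k$. As an application,
we obtain the converse of Getzler's theorem (Corollary~\ref{converse}): the
equivariant Toda lattice is, up to scaling, the only reduction with two
fields in which $a_2$ is a polynomial in $q$ and $v$, and $\abar_2$ is a
polynomial in $q$ and $\vbar$. Along the way, we extend his description of
the ideal to linear constraints of arbitrary order (Theorem~\ref{linear}).

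Many members of our list are known. They include the bigraded Toda hierarchy
(Carlet \cite{C}), its equivariant version (Milanov and Tseng \cite{MT}),
the rational reductions (Brini, Carlet, Romano and Rossi \cite{BCRR}), the
fractional Volterra hierarchy (Liu, Zhang and Zhou \cite{LZZ}), and a
logarithmic limit of it (Liu, Wang and Zhang \cite{LWZ}). Takasaki \cite{T}
constructed reductions of the lattice KP hierarchy in which $L^\alpha$ or
$\log L-\log\Lambda$ is a fraction. Our existence result,
Theorem~\ref{exist}, puts these constructions in a common form, by the
method of \cite{BCRR}. What is new is that the list is complete.

This completeness is an effect of dispersion. Reductions of the
dispersionless Toda lattice depend on arbitrary functions (Gibbons and
Tsarev \cite{GT}, Carlet, Lorenzoni and Raimondo \cite{CLR}), and Ferapontov
and Moro \cite{FM} computed dispersive corrections to such general
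reductions. To prove the theorem, we linearize a reduction about its
constant solutions. A polynomial relation makes the dispersion law of linear
waves algebraic over the fields, and we show that this is compatible with a
form of Whitham's law of conservation of waves \cite{W} only in the cases
listed.

Two questions remain open. When $N=1$, we do not know whether an arbitrary
polynomial relation implies \eqref{KL}; we prove this only for a relation
between $a_1$ and $a_2$, or between $q$ and one of $v$ and $\vbar$. Nor do
we classify reductions which are not parametrized by independent fields,
such as those describing finite-gap solutions.

\section{Difference operators}

In this section, we fix notation, following \cite{G1,G2}. Let $\kk$ be an
algebraically closed field of characteristic $0$, containing all parameters.
The \textbf{weight} of a differential monomial is the total number of
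derivatives in it. In \cite{G1}, weight is counted by powers of the lattice
spacing; we set the spacing equal to $1$, and instead complete our
differential algebras with respect to weight. Ideals are closed, and
homomorphisms continuous. We write $f^{(g)}$ for the component of $f$ of
weight $g$, and $f^\circ$ for $f^{(0)}$.

Let $\CA$ be the completion of the free differential algebra
$\kk\{q,a_k,\abar_k\mid k>0\}$. Conjugation is the involution which fixes
$q$ and exchanges $a_k$ with $\abar_k$.
\begin{definition}
An element of $\CA$ is a \textbf{polynomial} if only finitely many of the
generators (and any of their derivatives) occur in it, and the degrees of
its monomials are bounded.
\end{definition}

Put $\E=e^\p$, $\nabla=\E^{1/2}-\E^{-1/2}$, $\PP=\p/\nabla$ and, for
$r\in\kk$,
\begin{align*}
[r] &= (\E^{r/2}-\E^{-r/2})/\nabla , & q^{[r]} &= \exp([r]\log q) .
\end{align*}
The operators $\PP$ and $[r]$, $r\ne0$, are invertible. Let $\Phi_\pm$ be
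the algebra spanned by the series $\sum_{j\ge0}f_j\Lambda^{r\pm j}$,
$r\in\kk$, with product
$$
f\Lambda^r\cdot g\Lambda^s = (\E^{-s/2}f)(\E^{r/2}g)\,\Lambda^{r+s} .
$$
The symbol $\log\Lambda$ satisfies $[\log\Lambda,A]=\p A$. If $\res$ denotes
the coefficient of $\Lambda^0$, then
\begin{equation} \label{res}
\res[f\Lambda^r,g\Lambda^{-r}] = \nabla[r](fg) .
\end{equation}

The Lax operators are
\begin{align*}
L &= \Lambda+\sum_{k>0}a_k\Lambda^{1-k}\in\Phi_- , &
\Lbar &= q\Lambda^{-1}+\sum_{k>0}\abar_k\,q^{[1-k]}\Lambda^{k-1}\in\Phi_+ .
\end{align*}
Let $B_n=L^n_+$ and $C_n=-\Lbar^n_-$, where the subscripts select the
nonnegative and negative powers of $\Lambda$. The flows $\delta_n$ and
$\dbar_n$ act on both Lax operators by commutator with $B_n$ and $C_n$
respectively. They are commuting derivations of $\CA$, exchanged by
conjugation, and $\delta_nq=q\nabla\res L^n$.

We also need the powers $L^r$, $r\in\kk$, and the logarithm
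$\log L=dL^r/dr|_{r=0}$ \cite[Sections 2 and 3]{G2}. In each weight, the
coefficient of $\Lambda^{r-j}$ in $L^r$ depends polynomially on $r$, so that
these operators inherit the Lax equations from the positive integer powers.
We have
\begin{equation} \label{powers}
L^r = \Lambda^r+\sum_{j>0}([r]a_j+\cdots)\Lambda^{r-j} , \qquad
\log L = \log\Lambda+\sum_{j>0}(\PP a_j+\cdots)\Lambda^{-j} ,
\end{equation}
where the dots stand for polynomials in $a_1,\dots,a_{j-1}$ of degree at
most $j$. Once $q^r$ and $\log q$ are adjoined, the anti-isomorphism
$f\Lambda^r\mapsto\bar fq^{[r]}\Lambda^{-r}$ yields the operators
$\Lbar^r=q^{[r]}\Lambda^{-r}+\cdots$ and
$\log\Lbar=-\log\Lambda+\PP\log q+\cdots$.

\section{Linear constraints}

In this section only, $\kk$ may be any commutative $\Q$-algebra. Let
$$
\X = \sum_{i=1}^k b_i\delta_i-\sum_{j=1}^l\bar b_j\dbar_j-\nu\p ,
$$
where $k,l\ge1$, the coefficients lie in $\kk$, and $b_k$ and $\bar b_l$ are
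invertible. Let $\CI_\X$ be the ideal generated by $\X\CA$. Write
$\sum b_iB_i-\sum\bar b_jC_j=\sum_rK_r\Lambda^r$ and
$L^n=\sum_rp_r(n)\Lambda^r$, and put
\begin{align*}
y &= \X q , &
z_n &= \sum_{r=-l}^k[r]\bigl(K_r\,p_{-r}(n)\bigr)-\nu\PP p_0(n) .
\end{align*}
Define $\zbar_n$ by conjugation, exchanging also $(k,b_i,\nu)$ with
$(l,\bar b_i,-\nu)$. Getzler's theorem is the case $k=l=b_1=\bar b_1=1$ of
the following one.

\begin{theorem} \label{linear}
The differential ideal $\CI_\X$ is generated by $y$, $\p z_n$ and
$\p\zbar_n$, $n>0$, and $\CA/\CI_\X$ is the completion of
$$
\kk[z_n,\zbar_n\mid n>0]\{q,a_1,\dots,a_k,\abar_1,\dots,\abar_l\}/(y) ,
$$
where $z_n$ and $\zbar_n$ are constants. The flows map $z_n$ and $\zbar_n$
into $\CI_\X$.
\end{theorem}
\begin{proof}
By \eqref{powers}, the elements $q$, $p_0(n)$ and $\bar p_0(n)$ generate
$\CA$, so their images under $\X$ generate the differential ideal $\CI_\X$.
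By \eqref{res}, these images are $y$, $\nabla z_n$ and $-\nabla\zbar_n$.

The difference $z_n-b_k[k][n]a_{n+k}$ involves only $q$, the $a_j$ with
$j<n+k$, and the $\abar_j$ with $j<l$; a similar statement holds for
$\zbar_n$. Hence $z_n$ and $\zbar_n$ may replace $a_{n+k}$ and $\abar_{n+l}$
as free generators of $\CA$. The element $y$ involves only the remaining
generators, and this identifies the quotient.

If $\delta$ is a flow, then $\delta p_0(n)=\nabla\omega$ for some
$\omega\in\CA$, by \eqref{res}. It follows that
$\nabla\delta z_n=\X\delta p_0(n)=\nabla\X\omega$. Neither $\delta z_n$ nor
$\X\omega$ has a component of weight $0$, so
$\delta z_n=\X\omega\in\CI_\X$. The case of $\zbar_n$ follows by
conjugation.
\end{proof}

\section{Reductions with finitely many fields}

Let $\F$ be an algebraically closed extension of $\kk(u_1,\dots,u_N)$, with
commuting derivations extending $\p/\p u_i$, whose common field of constants
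is $\kk$. For example, $\F$ may be the algebraic closure of a field of germs
of meromorphic functions. We allow ourselves to adjoin logarithms and
exponentials to $\F$, which can be done without introducing new constants.
Let $\CB$ be the completion of the differential algebra
$\F[\p^ju_i\mid j>0]$. An evolutionary derivation of $\CB$ is one of the
form $\sum_{i,j}(\p^jf_i)\,\p/\p(\p^ju_i)$.

\begin{definition}
A \textbf{reduction with $N$ fields} is a homomorphism of differential
algebras $\CA\to\CB$ which intertwines the flows with evolutionary
derivations of $\CB$, such that $q^\circ\ne0$ and the Jacobian matrix of
$(q^\circ,a_k^\circ,\abar_k^\circ)$ with respect to $(u_1,\dots,u_N)$ has
rank $N$.
\end{definition}

We use the same letters for elements of $\CA$ and their images. The kernel
$\CI$ of the homomorphism is a reduction in the sense of \cite{G1}, except
that we do not require it to be invariant under conjugation. In writing a
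component $A^{(g)}$ of a difference operator, we replace $\Lambda$ by a
commuting variable $p$.

\begin{definition}
A \textbf{type} consists of $\alpha,\nu\in\kk$ and integers $m,n\ge0$ such
that, with $\beta=m-n-\alpha$, either $\nu=0$ and $\alpha\beta\ne0$, or
$\nu\ne0$ and $\alpha,\beta\in\Z_{\ge0}$. A \textbf{fraction} of this type
is an expression $K=ST^{-1}$, where
\begin{align*}
S &= \Lambda^\alpha+\sum_{j=1}^m\sigma_j\Lambda^{\alpha-j} , &
T &= 1+\sum_{j=1}^n\tau_j\Lambda^{-j}
\end{align*}
have coefficients in $\CB$, and $p^{-\alpha}S^\circ$ and $T^\circ$ are
coprime polynomials in $p^{-1}$ of degrees exactly $m$ and $n$. We put
$\sigma_0=\tau_0=1$.
\end{definition}

A fraction has an expansion in $\Phi_-$, starting with $\Lambda^\alpha$, and
one in $\Phi_+$, starting with a multiple of $\Lambda^{-\beta}$. In
\eqref{KL}, the first is used with $L$ and the second with $\Lbar$.

A \textbf{variation} of $K$ is a pair $(\dot S,\dot T)$, where $\dot S$ is a
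finite combination of the powers $\Lambda^{\alpha-m+j}$, $j\ge0$, and
$\dot T$ is a combination of $\Lambda^{-1},\dots,\Lambda^{-n}$. Its
\textbf{value} is $\dot K=(\dot S-K\dot T)T^{-1}$. Let $\CV$ be the space of
products of $p^{\alpha-m-n}(T^\circ)^{-2}$ with polynomials in $p$ over
$\F[\p^ju_i\mid j>0]$.

\begin{lemma} \label{variation}
The value of a nonzero variation is nonzero, and its component of lowest
weight lies in $\CV$. For each $k$, there is a variation whose value, in
both expansions, is $[B_k,K-\nu\log\Lambda]$.
\end{lemma}
\begin{proof}
If $g$ is the lowest weight occurring in $(\dot S,\dot T)$, then
$$
\dot K^{(g)} = (\dot S^{(g)}T^\circ-S^\circ\dot T^{(g)})/(T^\circ)^2 .
$$
Were this zero, $T^\circ$ would divide $\dot T^{(g)}$ as a Laurent
polynomial, forcing $\dot T^{(g)}=\dot S^{(g)}=0$.

Let $H$ be a finite combination of nonnegative, or of negative, integer
powers of $\Lambda$. Since the extreme coefficients of $T$ are invertible,
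division with remainder gives an operator $\tilde H$ of the same kind such
that $HT-T\tilde H$ is a combination of $\Lambda^{-1},\dots,\Lambda^{-n}$.
Put
\begin{align} \label{dots}
\dot S &= HS-S\tilde H+\nu(\p H)T , & \dot T &= HT-T\tilde H .
\end{align}
Then $(\dot S-K\dot T)T^{-1}=[H,K]+\nu\p H$. For $H=B_k$, this pair is a
variation, because $-n\ge\alpha-m$ when $\nu\ne0$.
\end{proof}

Given a type, consider series with coefficients in $\kk$,
\begin{equation} \label{F}
F(z) = z^\alpha\Bigl(1+\sum_{j>0}c_jz^{-j}\Bigr)-\nu\log z , \qquad
\bar F(z) = z^\beta\sum_{j\ge0}\bar c_jz^{-j}+\nu\log z ,
\end{equation}
where $\bar c_0\ne0$ unless $\beta=0$. For the equivariant Toda lattice, the
series $F$ appears in \cite{G2}, with $c_{k+1}=-z_k/k$.

\begin{theorem} \label{exist}
For each type with $m+n>0$, and all $F$ and $\bar F$, the equations
\begin{equation} \label{FKF}
F(L) = K-\nu\log\Lambda = \bar F(\Lbar)
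\end{equation}
define a reduction whose fields are
$\sigma_1,\dots,\sigma_m,\tau_1,\dots,\tau_n$.
\end{theorem}
\begin{proof}
By \eqref{powers}, the first equation determines the $a_j$ recursively. Let
$w$ be the coefficient of $\Lambda^{-\beta}$ in $K\in\Phi_+$. The second
equation begins with $\bar c_0q^{[\beta]}=w$ if $\beta\ne0$, and with
$\bar c_0+\nu\PP\log q=w$ if $\beta=0$. We solve this for $q$, enlarging
$\F$ if necessary, and then solve recursively for the $\abar_j$. The rank
condition follows from Lemma~\ref{variation}.

Define $\dot S$ and $\dot T$ by \eqref{dots}, with $H=B_k$ or $C_k$. We
claim that $\dot S=\dot KT+K\dot T$ is a combination of
$\Lambda^{\alpha-1},\dots,\Lambda^{\alpha-m}$. If $H=B_k$, the lower bound
on the exponents was noted above, and the upper bound holds because
$\dot K=-[L^k_-,K-\nu\log\Lambda]$ in $\Phi_-$. If $H=C_k$, the upper bound
is clear from \eqref{dots}, and the lower bound holds because
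$\dot K=[\Lbar^k_+,K-\nu\log\Lambda]$ in $\Phi_+$.

Thus there is an evolutionary derivation taking $(S,T)$ to
$(\dot S,\dot T)$. It acts on $F(L)$ and $\bar F(\Lbar)$ by commutator with
$H$. So does the corresponding flow of $\CA$, and the same recursions show
that the two agree on $q$, $a_j$ and $\abar_j$.
\end{proof}

We now state the main result.

\begin{theorem} \label{Main}
For a reduction with $N\ge2$ fields, the following are equivalent:
\begin{enumerate}
\item[(i)] $\CI$ contains a nonzero polynomial;
\item[(ii)] \eqref{KL} holds for a fraction $K$ of some type
$(\alpha,\nu,m,n)$.
\end{enumerate}
For a reduction with $N\ge1$ fields, the following are equivalent:
\begin{enumerate}
\item[(iii)] $\CI$ contains a nonzero polynomial in $a_1,\dots,a_{N+1}$, or
in $q,a_1,\dots,a_i,\abar_1,\dots,\abar_j$ with $i+j=N$;
\item[(iv)] after a change of fields, the reduction is one of those of
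Theorem~\ref{exist}, with $m+n=N$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the paper.

\section{The dispersionless limit}

In this section, we derive the L\"owner and Gibbons-Tsarev equations of a
reduction. These are well known \cite{GT,CLR}; we give a proof, since we
have not assumed that the flows are diagonalizable. (For the analogous point
in the KP hierarchy, see \cite{ALPG}.)

Let $D=p\,\p/\p p$, and let $\CT$ be the $\F$-span of the derivations
$\p/\p u_i$. If $A$ starts in weight $g$, then $[B,A]$ starts in weight
$g+1$, with component $DB^\circ\,\p A^{(g)}-\p B^\circ\,DA^{(g)}$. By the
rank condition, $(\delta_nu)^\circ=0$, and $(\delta_nu)^{(1)}=M_n\,\p u$ for
an endomorphism $M_n$ of $\CT$. From now on, $b_n$ denotes the polynomial
$DB_n^\circ$; thus $b_1=p$.

\begin{lemma} \label{Lowner}
There are distinct nonzero elements $U_1,\dots,U_N$ of $\F$ and a basis
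$e_1,\dots,e_N$ of $\CT$ such that, with $\xi_i(p)=U_i/(p-U_i)$,
\begin{gather}
e_iL^\circ = \xi_iDL^\circ , \qquad e_i\Lbar^\circ = \xi_iD\Lbar^\circ ,
\label{eL} \\
M_ne_i = b_n(U_i)e_i , \qquad e_iB_n^\circ = (b_n-b_n(U_i))\,\xi_i .
\label{eB}
\end{gather}
If $i\ne j$ and $\gamma_{ij}=D\xi_j(U_i)=-U_iU_j/(U_i-U_j)^2$, then
\begin{equation} \label{GT}
e_j\log U_i = -\xi_j(U_i) , \qquad [e_i,e_j] = 2\gamma_{ij}(e_j-e_i) .
\end{equation}
\end{lemma}
\begin{proof}
For $X\in\CT$, put $\theta_X=XL^\circ/DL^\circ\in p^{-1}\F\ps{p^{-1}}$ and
$\bar\theta_X=X\Lbar^\circ/D\Lbar^\circ\in\F\ps{p}$. In weight $1$, the Lax
equations say that $\theta_{M_nX}=b_n\theta_X-XB_n^\circ$, and likewise for
$\bar\theta$. Hence the injective map $X\mapsto\theta_X-\bar\theta_X$
carries $M_n$ to multiplication by $b_n$. In particular, $M_1$ is
invertible. If $\pi(p)$ is its characteristic polynomial, then
$\pi\theta_X=\pi\bar\theta_X$ is a polynomial of degree less than $N$. Thus
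$\theta_X$ and $\bar\theta_X$ are expansions of one rational function, and
by counting dimensions, every proper fraction with denominator $\pi$ occurs.

The vector fields $X-\theta_XD$ annihilate $L^\circ$, and so do their
commutators. Therefore
\begin{equation} \label{flat}
\theta_{[X,Y]} = X\theta_Y-Y\theta_X-\theta_XD\theta_Y+\theta_YD\theta_X .
\end{equation}
If $\pi$ had a root $U$ of multiplicity $r\ge2$, we could take
$\theta_X=(p-U)^{-r}$ and $\theta_Y=(p-U)^{1-r}$. The last two terms of
\eqref{flat} would add up to $-p(p-U)^{-2r}$, while the others have poles of
order at most $r+1<2r$. Hence the roots $U_i$ of $\pi$ are simple. Define
$e_i$ by $\theta_{e_i}=\xi_i$. Then \eqref{eL} and \eqref{eB} hold, and
\eqref{GT} follows from the double and simple poles of \eqref{flat} with
$X=e_i$ and $Y=e_j$.
\end{proof}

We keep the notation $\pi=\prod_i(p-U_i)$. A \textbf{first integral} is a
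function $\lambda$ of $p$ such that $e_i\lambda=\xi_iD\lambda$ for all $i$.

\section{Linear waves}

In this section, we study the linearization of a reduction. Let $\kappa$ be
a formal variable, to be thought of as a wave number, and put
\begin{align*}
p_\pm &= e^{\pm\kappa/2}p , & D_\pm &= \half D\pm\p_\kappa , &
\xi_i^\pm &= \xi_i(p_\pm) .
\end{align*}
Thus $D_\pm p_\pm=p_\pm$ and $D_\pm p_\mp=0$. By \eqref{flat}, the vector
fields
$$
\CY_i = e_i-\xi_i^+D_+-\xi_i^-D_-
$$
satisfy $[\CY_i,\CY_j]=2\gamma_{ij}(\CY_j-\CY_i)$. Let
$Y_i=(p_+-U_i)(p_--U_i)\CY_i$.

A \textbf{wave} is a nonzero Puiseux series $P$ in $\kappa$ over $\F$ such
that $Y_i(p-P)$ vanishes at $p=P$ for all $i$. With $P_\pm=e^{\pm\kappa/2}P$
and $\rho=\p_\kappa\log P$, this means that
\begin{equation} \label{wave}
(P_+-U_i)(P_--U_i)\,e_i\log P
+U_i(\half-\rho)(P_--U_i)+U_i(\half+\rho)(P_+-U_i) = 0 .
\end{equation}

\begin{lemma} \label{unique}
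For each $i$, equation \eqref{wave} has at most one solution with
$P(0)=U_i$. If this solution is a power series, it is even. If
$e_i\log U_i=\half$, it equals $U_i$.
\end{lemma}
\begin{proof}
With $Q=P/U_i$, the equation reads
$$
(e^{\kappa/2}Q-1)(e^{-\kappa/2}Q-1)\,e_i\log(U_iQ)
= 1-\p_\kappa\bigl((e^{\kappa/2}-e^{-\kappa/2})Q\bigr) .
$$
If two solutions differ by $c\kappa^g+\cdots$, $g>0$, the left-hand sides
differ by $o(\kappa^g)$ and the right-hand sides by
$-(g+1)c\kappa^g+\cdots$; hence $c=0$. The equation is invariant under
$\kappa\mapsto-\kappa$, and is solved by $Q=1$ if $e_i\log U_i=\half$.
\end{proof}

Let $\CR$ be the subring $\F\otimes_\kk\kk\ls\kappa$ of $\F\ls\kappa$. It is
essential that this tensor product is not completed.

\begin{proposition} \label{waves}
There are waves $P_j\in\F\ps\kappa$ with $P_j(0)=U_j$, $1\le j\le N$. If
\textup{(i)} holds, they are roots of a nonzero element of $\CR[p]$. If
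\textup{(iii)} holds, this element may be taken of degree $N$.
\end{proposition}
\begin{proof}
Let $\CC=\prod_g\CB^{(g)}\ls\kappa$, with the associative product of symbols
$$
f\star h = \sum_{r\ge0}\frac{1}{r!}\,\p_\kappa^rf\,\p^rh ;
$$
we give $\kappa$ weight $0$. The linearization of $f\in\CB$ is the row
vector $df\in\CC^N$ with entries $\sum_j\kappa^j\,\p f/\p(\p^ju_i)$. Let
$\ell_n$ be the matrix $d(\delta_nu)$. Then $d(\p f)=\kappa\star df$ and
$d(\delta_nf)=\delta_n(df)+df\star\ell_n$. We form difference operators with
coefficients in $\CC^N$, letting $\E^r$ act on $\CC^N$ by
$e^{r\kappa}\star{}$.

In weight $0$, commutator with $L$ is multiplication by
$L^\circ(p_+)-L^\circ(p_-)$, which is invertible, and the same is true for
$\Lbar$. Hence there are unique operators $\Theta$ and $\bar\Theta$,
containing only negative and only nonnegative powers of $\Lambda$
respectively, such that
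\begin{align} \label{Theta}
dL &= [L,\Theta] , & d\Lbar &= [\Lbar,\bar\Theta] .
\end{align}
Linearizing the Lax equations and using the Jacobi identity, we find that
$\delta_n\Theta+\Theta\star\ell_n=[B_n,\Theta]-dB_n$, and likewise for
$\bar\Theta$. Thus the doubly infinite series $\Psi=\Theta-\bar\Theta$
satisfies
\begin{equation} \label{Psi}
\delta_n\Psi+\Psi\star\ell_n = [B_n,\Psi] .
\end{equation}

In weight $0$, this says that $\Psi^\circ\ell_n^\circ=H_n(p)\Psi^\circ$,
where $H_n(p)=B_n^\circ(p_+)-B_n^\circ(p_-)$. The $N$ entries of
$\Psi^\circ$ are linearly independent, since $\kappa\Psi^\circ$ reduces to
$\theta-\bar\theta$ at $\kappa=0$. The matrix
$\ell_1^\circ/(e^{\kappa/2}-e^{-\kappa/2})$ reduces to $M_1$, so it is
diagonalizable, with eigenvalues $P_j\in\F\ps\kappa$ such that $P_j(0)=U_j$.
Equation \eqref{Psi} keeps its form when $\Psi$ is $\star$-multiplied on the
right by an invertible matrix over $\F\ls\kappa$. We may therefore assume
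that the entries of $\Psi^\circ$ are the series
$\Delta_j=\sum_{k\in\Z}(p/P_j)^k$, and that $\ell_n^\circ$ is diagonal with
entries $H_n(P_j)$.

Fix $j$, and write $P=P_j$ and $\Delta=\Delta_j$. Modulo linear combinations
of $\Delta_1,\dots,\Delta_N$, the $j$th entry of \eqref{Psi} in weight $1$
is
\begin{multline*}
\delta_n\Delta+\p(H_n(P))\,\p_\kappa\Delta+(H_n(P)-H_n(p))\Psi_j^{(1)} \\
\equiv \half\bigl(b_n(p_+)+b_n(p_-)\bigr)\p\Delta
-\half\bigl((\p B_n^\circ)(p_+)+(\p B_n^\circ)(p_-)\bigr)D\Delta ,
\end{multline*}
where $\delta_n$ now denotes the dispersionless flow. A derivation $X$ of
the coefficients acts by $X\Delta=-(X\log P)D\Delta$, and
$f(p)D\Delta\equiv f(P)D\Delta$ for every polynomial $f$. Hence
$(H_n(P)-H_n(p))\Psi_j^{(1)}\equiv E_nD\Delta$, where
$$
E_n = \delta_n\log P-\sum_\pm(\half\mp\rho)
\bigl((\p B_n^\circ)(P_\pm)+b_n(P_\pm)\,\p\log P\bigr) .
$$
Now $H_n(P)-H_n(p)$ is a polynomial multiple of $H_1(P)-H_1(p)$, and
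$D\Delta\not\equiv0$. It follows that
$$
E_n = \frac{b_n(P_+)-b_n(P_-)}{P_+-P_-}\,E_1 .
$$
Both sides are linear in $\p u$. Substituting the vector $e_i$ for $\p u$
and using \eqref{eB}, we see that for $b=b_n$,
$$
b(U_i)\,e_i\log P-\sum_\pm(\half\mp\rho)\bigl((b-b(U_i))\xi_i\bigr)(P_\pm)
= c_+b(P_+)+c_-b(P_-) ,
$$
with $c_\pm$ independent of $n$. By linearity, this holds for every
polynomial $b$ over $\F\ls\kappa$ with $b(0)=0$. The choice
$b=p(p-P_+)(p-P_-)$ gives \eqref{wave}.

Suppose now that $G\in\CI$ is a nonzero polynomial, of least degree among
those in a given set of generators. For each generator $w$, let
$G_w\in\CC$ be the image of $\sum_j\kappa^j\,\p G/\p(\p^jw)$. By minimality,
the $G_w$ are not all zero; let $g$ be the lowest weight occurring in them.
The chain rule $\sum_wG_w\star dw=0$ gives $\sum_wG_w^{(g)}(dw)^\circ=0$.
Since $G$ is a polynomial, only finitely many monomials of $\CA$ contribute
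to $G_w^{(g)}$, each multiplied by an element of $\kk\ps\kappa$. Taking the
coefficient of a suitable monomial in the $\p^ju_i$, we obtain a nontrivial
linear relation among the $(dw)^\circ$ with coefficients in $\CR$.

By \eqref{Theta}, the vectors $(da_1)^\circ,(da_2)^\circ,\dots$ are obtained
from the coefficients of $p^{-1},p^{-2},\dots$ in $\Psi^\circ$ by a
triangular substitution over $\CR$ with nonzero diagonal. The vectors
$(dq)^\circ,(d\abar_1)^\circ,\dots$ are obtained in the same way from the
coefficients of $1,p,\dots$. Since the coefficient of $p^{-k}$ in $\Delta_j$
is $P_j^k$, the relation becomes a nonzero Laurent polynomial over $\CR$
vanishing at all of the $P_j$. In case (iii), it involves only $N+1$
consecutive powers.
\end{proof}

\section{First integrals}

In this section, we assume either that (i) holds and $N\ge2$, or that (iii)
holds, and construct the dispersionless limit of $K$. We use Rosenlicht's
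unit theorem \cite{R} (see also \cite{J}): \emph{a unit in the tensor
product of two extension fields of an algebraically closed field is a
product of elements of the two fields.}

\begin{lemma} \label{chi}
The ideal $J\subset\CR[p]$ of polynomials vanishing at $P_1,\dots,P_N$ is
stable under the $Y_i$, and is generated by a monic polynomial $\chi$. The
roots of $\chi$ are simple, and are waves. Its constant term is the product
of an element of $\F$ and an element of $\kk\ls\kappa$. In case
\textup{(iii)}, $\chi$ has degree $N$.
\end{lemma}
\begin{proof}
By Proposition~\ref{waves}, $J$ is nonzero and stable under the derivations
$Y_i$ of $\CR[p]$. For $c\in\CR$, we have
$Y_i(cp^k)=(e_ic)p^{k+2}+\text{lower terms}$, and
$Y_i(c+O(p))=U_i^2e_ic+O(p)$. Hence the ideal of leading coefficients of $J$
and the ideal of its constant terms are both stable under the $e_i$. They
are nonzero, the latter because $P_j\ne0$.

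Any nonzero ideal of $\CR$ stable under the $e_i$ is the unit ideal. Indeed,
choose in it a nonzero element $\sum f_l\otimes\phi_l$ with the fewest
terms, and with $f_1=1$. The $e_i$ must annihilate it, so it lies in
$\kk\ls\kappa$. Thus $J$ contains a monic polynomial, and a polynomial with
constant term $1$.

Let $\chi$ be the product of the distinct minimal polynomials of the $P_j$
over the fraction field of $\CR$. Its coefficients are integral over $\CR$.
Since $\CR$ is a tensor product of fields over an algebraically closed
field, it is a normal domain, and so $\chi\in\CR[p]$. Hence $J=(\chi)$, and
$\chi(0)$ is a unit, to which Rosenlicht's theorem applies. Finally, $\chi$
divides $Y_i\chi$ and has simple roots, so its roots are waves.
\end{proof}

The next lemma is the only place where we use the assumption $N\ge2$.

\begin{lemma} \label{split}
There are $\eta_i^\pm\in\F$ and a nonzero series $\phi\in\kappa\kk\ps\kappa$
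such that $\hchi=\phi\chi$ satisfies
\begin{equation} \label{Darboux}
\CY_i\hchi = (\eta_i^+\xi_i^++\eta_i^-\xi_i^-)\,\hchi , \qquad 1\le i\le N .
\end{equation}
\end{lemma}
\begin{proof}
Since $\chi$ is monic, $Y_i\chi/\chi$ has degree at most $1$ in $p$. Thus
\begin{equation} \label{A}
\CY_i\log\chi = A_i^+\xi_i^++A_i^-\xi_i^- , \qquad A_i^\pm\in\CR .
\end{equation}
Setting $p=0$ and using Lemma~\ref{chi}, we see that
\begin{equation} \label{sum}
A_i^++A_i^- = -e_i\log\chi(0)\in\F .
\end{equation}
By Lemma~\ref{unique}, the only root of $\chi$ which tends to $U_i$ is
$P_i=U_i+O(\kappa^2)$. In particular, $\chi$ does not vanish at $p_+=U_i$,
and the residue of \eqref{A} there gives
\begin{equation} \label{Aroots}
A_i^+ = -\sum_{\chi(P)=0}\frac{\half p-\p_\kappa P}{p-P}
\bigg|_{p=e^{-\kappa/2}U_i} .
\end{equation}
Up to $o(\kappa^{-1})$, the root $P_i$ contributes $1/\kappa$, a root with a
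pole of order $g$ contributes $g/\kappa$, and the other roots contribute
nothing. The sum of the orders $g$ is an integer, by Newton's polygon. Hence
$A_i^+=c/\kappa+O(1)$, where $c$ is a positive integer independent of $i$.

It suffices to prove that $\p_\kappa A_i^+$ is independent of $i$ and lies
in $\kk\ls\kappa$. For then $A_i^\pm=\eta_i^\pm\pm h$, with
$h\in c/\kappa+\kk\ps\kappa$, and we may define $\phi$ by
$\p_\kappa\phi=h\phi$.

We first dispose of two special cases. If $N=1$, then $\chi=p-P_1$, and
$P_1/U_1\in\kk\ls\kappa$ by Lemma~\ref{chi}; the claim follows from
\eqref{Aroots}. Suppose next that $U_i=-U_j$ for some $i$ and $j$. A third
index $l$ would give $\xi_l(U_i)=\xi_l(U_j)$ by \eqref{GT}, which is
impossible, so $N=2$. Moreover $e_i\log U_i=e_i\log U_j=\half$, and likewise
for $j$. By Lemma~\ref{unique}, $\chi=p^2-U_1^2=p^2-U_2^2$, and the claim
again follows from \eqref{Aroots}.

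In the remaining case, let $i\ne j$, and apply the identity
$[\CY_i,\CY_j]=2\gamma_{ij}(\CY_j-\CY_i)$ to $\log\chi$. Put
$\mu(\kappa)=\xi_j(U_i)-\xi_j(e^{-\kappa}U_i)$. By \eqref{GT} and
\eqref{sum}, the polar parts of $\CY_i\CY_j\log\chi$ and
$\CY_j\CY_i\log\chi$ at $p_+=U_i$ are respectively
$$
-\bigl(\mu\,\p_\kappa A_j^++\gamma_{ij}A_j^+\bigr)\xi_i^+
\quad\text{and}\quad
\bigl(e_jA_i^+-\mu\,\p_\kappa A_i^++\gamma_{ij}A_i^+\bigr)\xi_i^+ .
$$
Together with the same calculation at $p_-=U_i$, this yields
\begin{equation} \label{cocycle}
e_jA_i^\pm = \mu(\pm\kappa)\,\p_\kappa(A_i^+-A_j^+)
+\gamma_{ij}(A_i^\pm-A_j^\pm) .
\end{equation}
Adding these two equations, we see from \eqref{sum} that
$$
\bigl(\mu(\kappa)+\mu(-\kappa)\bigr)\,\p_\kappa(A_i^+-A_j^+)
$$
is independent of $\kappa$. The second factor is regular at $\kappa=0$,
while the first equals
$$
-\frac{U_iU_j(U_i+U_j)}{(U_i-U_j)^3}\,\kappa^2+O(\kappa^4) .
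$$
Therefore $\p_\kappa A_i^+=\p_\kappa A_j^+$. Differentiating \eqref{cocycle}
with respect to $\kappa$, we see that this common value is annihilated by
every $e_j$, so it lies in $\kk\ls\kappa$.
\end{proof}

The coefficients of \eqref{Darboux} are rational in $p_+$ and $p_-$. This
lets us pass from the neighborhood of $\kappa=0$ to that of $p_-=\infty$,
where the variables separate.

\begin{proposition} \label{integral}
There is a fraction $K$ such that $\lambda=K^\circ-\nu\log p$ is a first
integral. In case \textup{(iii)}, it may be chosen with $m+n=N$.
\end{proposition}
\begin{proof}
Use the variables $p_+$ and $s=e^\kappa=p_+/p_-$, and write
$\hchi=\sum_lf_l(p_+)\phi_l$, where $\phi_l\in\kk\ls\kappa$ and the
finitely many $f_l\in\F[p_+]$ are linearly independent over $\kk$. When
\eqref{Darboux} is multiplied by $(p_+-U_i)(p_+-sU_i)$, all its coefficients
become polynomials in $p_+$ and $s$ of degree at most $1$ in $s$, and that
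of $s\p_s$ is $-U_ip_+(1-s)$. Hence $(1-s)s\p_s\phi_l$ is a $\kk$-linear
combination of the $\phi_{l'}$ and $s\phi_{l'}$.

Thus $W=\sum_l\kk(s)\phi_l$ is a finite dimensional differential module over
$\kk(s)$, with a regular singularity at $s=0$. By the method of Frobenius,
there is a family of $\kk(s)$-linear maps
$$
\iota:W\longrightarrow s^r\kk\ls s[\log s] , \qquad r\in\kk ,
$$
which commute with $s\p_s$ and have no common kernel. A linear differential
equation with coefficients in $\F[p_+,s]$ holds for
$\hchi\in\F[p_+]\otimes_\kk W$ if and only if it holds for all of the series
$\iota(\hchi)$. Substituting $s=p_+/p_-$, we write
$$
\iota(\hchi) = \sum_{j,k}\psi_{jk}(p_+)\,p_-^{-r-j}(\log p_-)^k ,
\qquad \psi_{jk}(p)\in p^r\F[p^{\pm1},\log p] ,
$$
where $j$ is bounded below and $k$ is bounded. Note that
$\p\psi_{jk}/\p(\log p)=-(k+1)\psi_{j,k+1}$, where the derivative is taken
with respect to the symbol $\log p$ alone. Put
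$Z_i=e_i-\xi_i(D+\eta_i^+)$. Since $\xi_i^-=O(p_-^{-1})$, equation
\eqref{Darboux} shows that $Z_i\psi_{jk}$ is an $\F$-linear combination of
the $\psi_{j'k'}$ with $j'<j$.

Let $V$ be the $\F$-span of the $\psi_{jk}$, for all $\iota$. For one
$\iota$, choose a nonzero coefficient $\psi=\psi_{jk}$ with $j$ minimal and
then $k$ maximal. It is free of logarithms, and $Z_i\psi=0$. We claim that
$V\ne\F\psi$. Otherwise, $D_+\log\hchi=(D\log\psi)(p_+)$ would lie in
$\F(p_+)$. But it has a pole at $p=P_1$, and $e^{\kappa/2}P_1\notin\F$, both
because $P_1=U_1+O(\kappa^2)$.

We may therefore choose, for some $\iota$, a coefficient
$\psi'=\psi_{jk}\notin\F\psi$, with $j$ minimal and then $k$ maximal. Both
$Z_i\psi'$ and $\p\psi'/\p(\log p)$ lie in $\F\psi$. Hence $f=\psi'/\psi$
has the form $p^\alpha R$ or $R-\nu\log p$, with $R\in\F(p)$ and
$\nu\in\F$, and $(e_i-\xi_iD)f\in\F$. Expand $f$ at $p=\infty$ in powers of
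$L^\circ$ and in $\log L^\circ$. By \eqref{eL}, all coefficients of this
expansion lie in $\kk$, except perhaps the constant term. Subtracting this
term, we obtain a first integral $\lambda\notin\F$.

We now normalize $\lambda$. If $\nu\ne0$, we rescale $\lambda$, or add a
constant to it, so that $R=p^\alpha+\cdots$ at infinity with $\alpha\ge0$.
The function $R$ cannot vanish at $p=0$, since the equation
$e_i\lambda=\xi_iD\lambda$ would then give $\nu=0$; thus $\beta\ge0$. If
$\lambda$ is rational, its values at $0$ and $\infty$ lie in
$\kk\cup\{\infty\}$, and we apply a M\"obius transformation over $\kk$
taking both into $\{0,\infty\}$. If $\lambda=p^\alpha R$ with
$\alpha\notin\Z$, its exponents at $0$ and $\infty$ are already nonzero. In
all cases, after rescaling, $\lambda=S^\circ/T^\circ-\nu\log p$ for a
fraction $ST^{-1}$, and $\lambda$ is a ratio of two elements of $V$ whose
denominator is free of logarithms.

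The function $\lambda$ has no pole at $U_i$, since $\xi_iD\lambda$ would
otherwise have a pole of higher order than $e_i\lambda$. It follows that
$D\lambda$ vanishes at $U_i$. The conditions on a type show that
$(T^\circ)^2D\lambda$ has exactly $m+n$ nonzero roots, counted with
multiplicity. Hence $m+n\ge N$.

Suppose finally that $\chi$ has degree $N$, and let
$$
\Gamma = \hchi^2D_+D_-\log\hchi
= \hchi\,D_+D_-\hchi-D_+\hchi\,D_-\hchi .
$$
By \eqref{Darboux}, $D_\pm\hchi=-\eta_i^\pm\hchi$ at $p_\pm=U_i$, so
$\Gamma$ vanishes there. Comparing degrees in $p$, we obtain
$\Gamma=\Gamma_0\,\pi(p_+)\pi(p_-)$, where
$\Gamma_0=-\phi^2\p_\kappa^2\log\phi\ne0$. Dividing \eqref{Darboux} by
$\hchi$ and applying $D_+D_-$ gives
$$
\CY_i\log(\Gamma/\hchi^2) = D_+\xi_i^++D_-\xi_i^- .
$$
Hence $(\xi_i^+-\xi_i^-)\p_\kappa\log\Gamma_0$ lies in $\F(p_+)+\F(p_-)$,
and its residue at $p_+=U_i$ shows that $\p_\kappa\log\Gamma_0$ is a
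constant $c\in\kk$. Thus $D_+\Gamma=h(p_+)\Gamma$, where $h=c+D\log\pi$, and
$$
D_-\biggl(\frac{D_+^2\hchi-h(p_+)D_+\hchi}{\hchi}\biggr)
= \frac{D_+\Gamma-h(p_+)\Gamma}{\hchi^2} = 0 .
$$
The expression in parentheses therefore equals $h_0(p_+)$ for some
$h_0\in\F(p)$, and every element of $V$ is annihilated by $D^2-hD-h_0$. The
Wronskian of two elements of $V$ is then an $\F$-multiple of $p^c\pi$. If
$\psi$ now denotes the denominator of $\lambda$ in $V$, it follows that
$\psi^2D\lambda$ has $N$ nonzero roots. Since $T^\circ$ divides $\psi$, up
to a power of $p$, we conclude that $m+n\le N$.
\end{proof}

\section{Proof of the main theorem}

It remains to restore the dispersion. If an operator $A$ starts with the
component $c$ of weight $g$, then $\delta_1A-[B_1,A]$ has no components of
weight at most $g$, and its component of weight $g+1$ is
$$
\LL c = \delta_1c-p\,\p c+\p v^\circ\,Dc ,
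$$
where $\delta_1$ on the right is the dispersionless flow. The operator $\LL$
is a derivation. If $\p=\sum_ir_ie_i$ on $\F$, where the $r_i$ form a basis
of $\CB^{(1)}$, then in weight $0$,
\begin{equation} \label{LL}
\LL = \sum_ir_i(U_i-p)(e_i-\xi_iD) .
\end{equation}

\begin{lemma} \label{rigid}
Let $K$ be as in Proposition~\ref{integral}, and let
$c\in p^\alpha\CB^{(g)}\ls{p^{\mp1}}$, where $g>0$. If $\LL c=0$, then
$c=0$. If $\LL c\in\CV$, then $c\in\CV$.
\end{lemma}
\begin{proof}
The derivation $\LL$ raises the order of a pole at $b\in\F$, $b\ne0$, unless
$\LL(p-b)$ vanishes at $p=b$. Since $\LL\lambda=0$, this vanishing occurs at
each root of $T^\circ$, and so $\LL$ preserves $\CV$. Let $\CV'$ be $0$ in
the first case and $\CV[\pi^{-1}]$ in the second. It is stable under $\LL$.

For $r>0$, let $c_r$ be the row vector with entries $\p c/\p(\p^ru_i)$.
Suppose that $c_{r'}$ has entries in $\CV'$ for all $r'>r$, as is the case
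for large $r$. Differentiating $\LL c$ with respect to the variables
$\p^{r+1}u_i$, we see that $c_r(M_1-p)$ has entries in $\CV'$. Since
$\det(p-M_1)=\pi$, so does $c_r$. By descending induction, this holds for
all $r>0$, and Euler's identity $gc=\sum_rr\,c_r\,\p^ru$ shows that
$c\in\CV'$.

This proves the first assertion. For the second, observe that by \eqref{LL},
the coefficient of $r_i$ in $\LL(p-U_i)$ equals $U_i^2\ne0$ at $p=U_i$.
Elements of $\CV$ have no pole at $U_i$. Hence $\LL c$ has none, and neither
does $c$; that is, $c\in\CV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Assume (i) with $N\ge2$, or (iii), and let $K$ and $\lambda$ be given by
Proposition~\ref{integral}. By \eqref{eL}, $\lambda=F(L^\circ)$ for a series
$F$ as in \eqref{F}. Put $K'=F(L)+\nu\log\Lambda$. We correct $S$ and $T$,
one weight at a time, so that $K=K'$.

Suppose that $K'-K$ starts with the component $c$ of weight $g>0$. Since
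$F(L)$ satisfies the Lax equation,
$$
\delta_1(K'-K)-[B_1,K'-K] = [B_1,K-\nu\log\Lambda]-\delta_1K .
$$
By Lemma~\ref{variation}, the right-hand side is the value of a variation,
so that $\LL c\in\CV$. By Lemma~\ref{rigid}, $c\in\CV$. As
$c=O(p^{\alpha-1})$, the product $(T^\circ)^2c$ is a combination of the
$m+n$ powers $p^{\alpha-1},\dots,p^{\alpha-m-n}$. By Lemma~\ref{variation}
and a dimension count, every such combination has the form
$\dot ST^\circ-S^\circ\dot T$, where $\dot S$ and $\dot T$ change only the
coefficients $\sigma_1,\dots,\sigma_m,\tau_1,\dots,\tau_n$, in weight $g$.
This correction removes $c$. In the limit, $K-\nu\log\Lambda=F(L)$, which
implies the first equation of \eqref{KL}.

The variation with value $[B_1,K-\nu\log\Lambda]-\delta_1K$ now vanishes, so
$K-\nu\log\Lambda$ satisfies the Lax equation for $\delta_1$ in the other
expansion as well. Hence $A=[K,\Lbar]-\nu\p\Lbar$ satisfies
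$\delta_1A=[B_1,A]$. Since $A^\circ=0$, Lemma~\ref{rigid} shows that $A=0$.
This proves (ii), with $m+n=N$ in case (iii).

Next, \eqref{KL} implies \eqref{FKF} for some $F$ and $\bar F$. Indeed, if
an operator in $\Phi_-$ with leading term $f\Lambda^r$ commutes with $L$,
then $\nabla f=0$, so $f\in\kk$ and we may subtract $fL^r$. Similarly, if an
operator in $\Phi_+$ with leading term $fq^{[r]}\Lambda^{-r}$ commutes with
$\Lbar$, then $f\in\kk$. We apply this repeatedly to
$K-\nu\log\Lambda+\nu\log L$ and $K-\nu\log\Lambda-\nu\log\Lbar$. An element
of $\CT$ which annihilates all $\sigma_j^\circ$ and $\tau_j^\circ$ then
annihilates $L^\circ$, and vanishes by \eqref{eL}. If $m+n=N$, we may
therefore take the $\sigma_j$ and $\tau_j$ as new fields. Thus (iii) implies
(iv).

Conversely, suppose that \eqref{FKF} holds. By \eqref{powers}, the
coefficient of $\Lambda^{\alpha-j}$ in $F(L)+\nu\log\Lambda$ is a polynomial
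$k_j\in\CA$ in $a_1,\dots,a_j$, and the $k_j^\circ$, $j>0$, are
algebraically independent in $\CA$. Put $k_j=0$ for $j<0$. The equation
$KT=S$ shows that in $\CB$,
$$
\sum_{l=0}^n\bigl(\E^{(j+l)/2}k_{j-l}\bigr)\bigl(\E^{(\alpha+l)/2}\tau_l\bigr)
= 0 , \qquad j>m .
$$
Hence $\CI$ contains the determinant of the matrix
$(\E^{(j+l)/2}k_{j-l})$, where $m<j\le m+n+1$ and $0\le l\le n$. This is a
polynomial in $a_1,\dots,a_{m+n+1}$, and it is nonzero, since its component
of weight $0$ contains the monomial $(k_{m+1}^\circ)^{n+1}$. Thus (ii)
implies (i), and (iv) implies (iii).
\end{proof}

We end by returning to the equivariant Toda lattice.

\begin{corollary} \label{converse}
Suppose that in a reduction with two fields, $a_2$ equals a polynomial in
$q$ and $v$, and $\abar_2$ equals a polynomial in $q$ and $\vbar$. Then,
after $\Lbar$ is multiplied by a nonzero constant, \eqref{KL} holds with
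$K=\Lambda+v+q\Lambda^{-1}$ and some $\nu\in\kk$.
\end{corollary}
\begin{proof}
Condition (iii) holds, so we have \eqref{FKF} with $m+n=2$. If
$(m,n)=(0,2)$, then $\nu=0$, and we replace $K$ by its inverse. Thus we may
assume that $(m,n)$ is $(1,1)$ or $(2,0)$.

We work in weight $0$. By \eqref{eL}, $e_iq=q$, $e_iv=U_i$ and
$e_i\vbar=q/U_i$, so $(q,v)$ and $(q,\vbar)$ are both systems of
coordinates. The coefficient $k_1$ is a nonconstant linear function of $v$,
and $k_2$ is a polynomial in $q$ and $v$. The ratio $w=\sigma_m/\tau_n$
equals $\bar c_0q^\beta$ if $\beta\ne0$, and $\bar c_0+\nu\log q$ if
$\beta=0$. If $(m,n)=(1,1)$, then $k_2=k_1^2/(1-w)$, which is not a
polynomial. Hence $(m,n)=(2,0)$ and $k_2=w$, so $\beta$ is a positive
integer. The substitution $p\mapsto q/p$ exchanges the roles of $L$ and
$\Lbar$, and of $\alpha$ and $\beta$, so $\alpha$ is also a positive
integer.

Since $\alpha+\beta=2$, we have $\alpha=\beta=1$, and \eqref{FKF} gives
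$K=\Lambda+v+c_1+\bar c_0q\Lambda^{-1}$ in all weights. We drop the constant
$c_1$, and replace $\Lbar$ by $\bar c_0\Lbar$.
\end{proof}

\end{document}
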